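\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\RX}{\mathsf{Res}(\oplus)}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\rw}{\mathrm{rwPHP}(\mathsf{PLS})}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
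\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}

\title{Every Tautology Has a Short Pseudo-Proof:\\ Unconditional Barriers for Frege Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two general methods of proof complexity cannot give a superpolynomial lower bound for Frege or Extended Frege. The results hold for every formula and need no assumption.
\begin{itemize}
\item Lower bounds by random restrictions, pseudo-width or $k$-evaluations provide a randomized \emph{adversary} who walks down any short purported refutation and finds its bug. We show that every unsatisfiable CNF has a distribution of polynomial-size purported Cutting Planes refutations on which every such adversary, however inefficient, fails with overwhelming probability. For resolution over parities we obtain quasi-polynomial size.
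\item The recent lower bounds for resolution over parities evade this barrier by \emph{dimension counting}. We show that dimension counting over a field $K$ gives only polynomial bounds for resolution over linear equations modulo any prime other than the characteristic of $K$. Hence it fails over every field for $\AC[6]$-Frege and all stronger Frege systems. The proof uses a new bound for matrices that almost commute in rank.
\end{itemize}
As an application, the kind of reduction to $\rw$ by which Li, Li and Ren capture resolution lower bounds does not exist for any exponential lower bound against Cutting Planes or resolution over parities.
\end{abstract}

\tableofcontents

\section{Introduction}

Four decades after Haken's lower bound for resolution \cite{Hak85}, no superpolynomial lower bound is known for Frege systems. In circuit complexity a similar impasse comes with theorems that explain it: the limits of the approximation method \cite{Raz89} and of submodular measures \cite{Raz92}, and natural proofs \cite{RR97}. Beame and Pitassi \cite{BP98} asked for such a barrier in proof complexity.

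Li, Li and Ren \cite{LLR} gave the question a computational form. They view a lower bound as a \emph{refuter} problem, that of finding the bug in a short purported proof. They show that the standard resolution lower bounds follow one recipe, ``random restriction + width lower bound'', and they ask how techniques for stronger systems must differ from it.

Most size lower bounds for dag-like proofs come from one of three methods.
\begin{enumerate}
\item \emph{Adversaries.} A random experiment yields a way of answering queries that a fixed short proof is unlikely to catch. This covers the recipe above and the lower bounds for bounded-depth Frege \cite{Ajt94,KPS26}.
\item \emph{Dimension counting.} Each inference imposes a few linear conditions on a vector, and a short proof leaves a nonzero vector that meets them all. This is the method of Braun's lower bound for resolution over parities, $\RX$, and of its extensions \cite{Bra26,Pan26,Con26}.
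\item \emph{Feasible interpolation}, which gives the lower bounds for Cutting Planes \cite{Pud97}.
\end{enumerate}
Under cryptographic assumptions, the third method fails for $\TC$-Frege and above \cite{KP98,BPR00}. This leaves the other two.

\begin{problem}[Informal]
Is there a tautology for which adversaries or dimension counting prove a superpolynomial Frege lower bound?
\end{problem}

We show that there is none.

\begin{theorem}[Main Result; Informal]
For every unsatisfiable CNF:
\begin{enumerate}
\item adversaries prove at most a polynomial lower bound for Cutting Planes, Frege and Extended Frege, and at most a quasi-polynomial one for $\RX$;
\item dimension counting, over any field, proves at most a polynomial lower bound for $\AC[6]$-Frege, $\TC$-Frege, Frege and Extended Frege.
\end{enumerate}
\end{theorem}

The formal statements are in Section~\ref{sec:results}. They have three further consequences.
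\begin{itemize}
\item \textbf{Why parities needed a new idea.} The classical method cannot handle $\RX$, whichever hard formula is chosen.
\item \textbf{The characteristic must match.} Dimension counting handles linear equations modulo a prime $q$ only over fields of characteristic $q$. So it stops at two moduli.
\item \textbf{A ceiling for bounded depth.} For polynomial-size CNFs in $n$ variables, neither method proves more than $2^{n^{O(1/d)}}$ for depth-$d$ Frege.
\end{itemize}

\subsection{More Background}

The closest earlier work is by Khaniki, Pich and Sokolov \cite{KPS26}, who build on the games of Pudl\'ak and Buss \cite{PB94}. They show that several major lower bounds come with efficient randomized adversaries. They also rule out efficient adversaries for Extended Frege on formulas that express circuit lower bounds, under hypotheses such as $\mathrm{SAT}\notin\mathsf{P/poly}$. Our first barrier has no hypothesis, applies to every formula, and does not restrict the adversary's running time. We know of no earlier barrier for dimension counting in proof complexity.

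\subsection{Our Settings}

Throughout, $F$ is a CNF with $n\ge2$ variables and $m$ clauses, none of which repeats a variable. A proof system has \emph{lines}, among them the contradiction $\bot$, and \emph{inferences}. An axiom is an inference without premises, and the clauses of $F$ count as axioms. The size $|I|$ of an inference is the total size of its lines. The size of a derivation is the sum of the sizes of its inferences, which is polynomially related to the usual size.

\paragraph{Adversaries.} A \emph{purported refutation} is a dag-like derivation of $\bot$ in which some lines, the \emph{bugs}, are left without justification. An \emph{adversary} starts at $\bot$ and always stands at a line that he claims is false. He is shown the premises of the inference deriving that line and moves to one of them. He is \emph{caught} if he reaches an axiom and \emph{escapes} if he reaches a bug. His moves may depend arbitrarily on $F$, on his own coins, and on all lines shown so far.

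An adversary who escapes from every purported refutation of size $S$ with probability $1/2$ proves that $F$ has no refutation of size $S$. For example, in the recipe of \cite{LLR} he samples a restriction $\rho$ and keeps to clauses that, under $\rho$, are unsatisfied and have no narrow derivation. He can fail only if $\rho$ leaves some clause wide. We adapt the following term from \cite{KPS26}.

\begin{definition}
A \emph{pseudo-proof} for $F$ of size $S$ and error $\eps$ is a distribution over purported refutations of size at most $S$ from which every adversary escapes with probability at most $\eps$.
\end{definition}

By averaging, every randomized adversary then escapes from some fixed purported refutation of size at most $S$ with probability at most $\eps$.

\paragraph{Dimension counting.} For subspaces $X,Y$ of a vector space, write
\[\partial(X,Y)=\dim X-\dim(X\cap Y).\]
Suppose each line $C$ is assigned a subspace $U(C)$ of a space $W$. The \emph{defect} of an inference $C_1,\dots,C_k\vdash C$ is $\partial\big(\bigcap_iU(C_i),\,U(C)\big)$, where the empty intersection is $W$.

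\begin{definition}
An \emph{$S$-valuation} for $F$ over a field $K$ is such an assignment, in a finite-dimensional $K$-space $W\neq0$, in which $U(\bot)=0$ and every inference $I$ has defect at most $|I|\dim W/S$.
\end{definition}

An $S$-valuation proves that every refutation has size at least $S$. Indeed, intersect the spaces $U(C)$ over the lines of a refutation, in order. Each inference lowers the dimension by at most its defect, and the result is $0$. Section~\ref{sec:examples} writes known proofs in this form. The subspaces need not be explicit, and $\dim W$ is unrestricted.

\subsection{Our Results}\label{sec:results}

\begin{theorem}\label{thm:pseudo}
Let $F$ be unsatisfiable and $0<\eps<1$. Then $F$ has pseudo-proofs of error $\eps$
\begin{enumerate}
\item in Cutting Planes, with size and coefficients $\poly(n,m,\log(1/\eps))$;
\item in $\RX$, with size $m\cdot(n/\eps)^{O(\log n)}$.
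\end{enumerate}
Both can be sampled from $F$ in time polynomial in these bounds.
\end{theorem}

Khaniki, Pich and Sokolov ask whether Pudl\'ak's Cutting Planes lower bound admits efficient adversaries, and whether some proof system has short pseudo-proofs of all tautologies. For randomized adversaries who see only the lines sent to them, the answers are therefore no and yes.

The next theorem concerns $\Aff_q$, resolution over linear equations modulo $q$; the system $\Aff_2$ is $\RX$. A \emph{local simulation} is a line-by-line one. Both notions are defined in Section~\ref{sec:systems}.

\begin{theorem}\label{thm:val}
For every prime $q$ there is a constant $c$ with the following property. Let $F$ be unsatisfiable, let $\cP$ locally simulate $\Aff_q$ with overhead $\tau$, and let $K$ have characteristic different from $q$. Then every $S$-valuation for $F$ in $\cP$ over $K$ has $S\le\tau\,(2mn)^c$.
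\end{theorem}

Every field has characteristic different from $2$ or different from $3$. With Fact~\ref{fact:sim} and Lemma~\ref{lem:transfer} below, the two theorems give the following.

\begin{corollary}
Let $F$ be unsatisfiable.
\begin{enumerate}
\item In $\TC$-Frege, Frege and Extended Frege, $F$ has pseudo-proofs of size $\poly(n,m)$ and error $2^{-n}$.
\item In these systems and in $\AC[6]$-Frege, every $S$-valuation for $F$, over any field, has $S\le\poly(n,m)$.
\item In depth-$d$ Frege, for large constant $d$, the bound $m^{O(1)}2^{n^{O(1/d)}}$ holds both for the size of a pseudo-proof of error $1/n$ and for the parameter $S$ of any valuation.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:val} relies on a fact about matrices that holds over every field. Given idempotents $P_1,\dots,P_n$, put $P_{x_i}=P_i$ and $P_{\neg x_i}=1-P_i$.

\begin{theorem}\label{thm:stab}
Let $P_1,\dots,P_n$ be idempotent operators on a finite-dimensional space $V$. Suppose that $\rk(P_iP_j-P_jP_i)\le r$ for all $i,j$, and that $\rk(P_{\neg z_1}\cdots P_{\neg z_w})\le r$ for every clause $z_1\vee\dots\vee z_w$ of $F$. If $F$ is unsatisfiable, then $\dim V\le18mn^2r$.
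\end{theorem}

Finally, we return to refuter problems. Each reduction to $\rw$ that \cite{LLR} give for a resolution size lower bound is \emph{single-node}: every value of its purported surjection depends on one node of the proof. Theorem~\ref{thm:refuter} shows that, for every formula, such reductions stop at polynomial size for Cutting Planes and at quasi-polynomial size for $\RX$.

\subsection{Discussions and Future Directions}

These are barriers for methods. They do not give short genuine proofs, and Cutting Planes and $\RX$ do have exponential lower bounds. They say that a Frege lower bound must use the purported proof in some other way.

Two kinds of argument are not covered. One is an adversary who reads the whole proof in advance. No barrier can cover him, since every true lower bound provides one. The other assigns to a line a value that depends on its derivation, as the approximation method for monotone circuits does.

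We prove no unprovability result for a formal theory. In particular, it is open whether Theorem~\ref{thm:refuter} extends to all reductions to $\rw$. It is also open whether $\RX$ has pseudo-proofs of polynomial size. We have not optimized any exponent.

\subsection{Further Related Works}

Earlier results on the difficulty of lower bounds for strong systems are unprovability theorems or are conditional \cite{KP89,PS19}; see the survey in \cite{KPS26}. Our results are closer in spirit to the unconditional barriers of \cite{Raz89,Raz92,KKN95,EGOW18} for circuits. Stability in the rank metric is studied in \cite{EG17,BBG24} for a fixed system of equations. Theorem~\ref{thm:stab} needs polynomial dependence on the size of the system.

Several ideas are borrowed. The scoring argument in Section~\ref{sec:cp} is related to the isolation lemma \cite{MVV87}, and its rounding step is a standard way to derive a split in Cutting Planes. Lemma~\ref{lem:list} is an erasure version of the local list decoder of \cite{STV01}. The induction over random functions in Section~\ref{sec:stab} adapts Razborov's argument in \cite{Raz92}. The extremal subspaces in Section~\ref{sec:dim} are in the style of \cite{Pet12}, and the embedding in Section~\ref{sec:app} follows \cite{AM20}.

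\subsection*{Paper Organization}

Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} gives preliminaries. Sections~\ref{sec:pseudo}, \ref{sec:stab} and~\ref{sec:dim} prove Theorems~\ref{thm:pseudo}, \ref{thm:stab} and~\ref{thm:val}, respectively. Section~\ref{sec:app} treats refuter problems.

\section{Technical Overview}\label{sec:overview}

\paragraph{Catching adversaries.} Since $F$ is unsatisfiable, an adversary who survives a pass over all clauses must give both values to some variable. The prover turns this into a profit. She secretly picks a random literal and scores a point if he affirms it during the pass. She scores with probability noticeably above $1/2$, and she remembers only the total, which is one linear inequality. After $O(n^3)$ passes the total exceeds what any assignment could score.

A line of $\RX$ cannot keep a total, so there she must win every pass. We use local list decoding to force both values on almost every form in a suitable list.

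\paragraph{Dimension counting.} Think of $W$ as a space of functions on the solutions of $F$, and of $U(A)$ as the functions that vanish on an affine subspace $A$. If few functions vanish on a random hyperplane, we can restrict to hyperplanes $n+1$ times and keep most of the dimension, which is absurd.

Otherwise, the translates of $W$ by the powers of a random character $\omega^{\ell(x)}$ overlap noticeably. The characters form a group, and this makes the overlap grow each time we restrict to a random hyperplane. After logarithmically many steps we find a subspace that is almost invariant under all characters. Multiplication by the variables then gives almost commuting idempotents, contradicting Theorem~\ref{thm:stab}. In characteristic $q$ there are no nontrivial characters, and this is what leaves room for Braun's proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Proof Systems and Local Simulations}\label{sec:systems}

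We refer to \cite{Kra19} for Frege systems. Bounded-depth systems have sufficiently large constant depth. In Cutting Planes, lines are integer linear inequalities, $\neg x$ stands for $1-x$, and $\bot$ is $0\le-1$. The axioms are $0\le x_i\le1$ and the statements that the literals of a clause sum to at least $1$. The rules are addition, multiplication by a positive integer, and division with rounding.

A \emph{flat} is an affine subspace of $\Omega=\F_q^n$, possibly empty. The lines of $\Aff_q$ are flats $A$, read as ``$x\notin A$'', so $\bot$ is $\Omega$. For a linear form $\ell$ write $A[\ell=b]=A\cap\{\ell=b\}$. The inferences are:
\begin{itemize}
\item \emph{axioms:} the empty flat, the flats $\{x_i=b\}$ with $b\notin\{0,1\}$, and for each clause the flat that fixes its variables to their falsifying values;
\item \emph{weakening:} from $A$ infer any flat $B\subseteq A$;
\item \emph{splitting:} from $A[\ell=b]$ for all $b\in\F_q$ infer $A$.
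\end{itemize}

A system $\cP$ \emph{locally simulates} $\cQ$ with overhead $\tau$ if lines can be translated, with $\bot$ going to $\bot$, so that each $\cQ$-inference becomes a fixed $\cP$-derivation of size at most $\tau$.

\begin{fact}\label{fact:sim}
$\TC$-Frege, Frege and Extended Frege locally simulate Cutting Planes with overhead polynomial in the line size. They and $\AC[6]$-Frege locally simulate $\Aff_2$ and $\Aff_3$ with overhead $\poly(n)$. Depth-$d$ Frege locally simulates $\Aff_2$ and $\Aff_3$ with overhead $2^{n^{O(1/d)}}$.
\end{fact}
\begin{proof}
The first statement is the standard simulation by iterated addition \cite{Kra19}. For the others, translate a flat to the negated conjunction of its equations in reduced echelon form. By Gaussian elimination, an inference needs $\poly(n)$ instances of two facts: a form takes exactly one value, and $\ell=b$ and $\ell'=b'$ imply $\ell+\ell'=b+b'$. With counting gates these follow by induction on the number of variables. Without them, define $\ell=b$ along a fixed tree of height $h$ and fan-in $\lceil n^{1/h}\rceil$, and prove both facts by brute force at each vertex. Take $h=\Theta(d)$ for depth $d$, and $h=\lceil\log n\rceil$ for Frege.
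\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\cP$ locally simulate $\cQ$ with overhead $\tau$. A $\cQ$-pseudo-proof with at most $N$ inferences gives a $\cP$-pseudo-proof of size $\tau N$ and the same error. An $S$-valuation in $\cP$ gives subspaces for the lines of $\cQ$ such that every $\cQ$-inference has defect at most $\tau\dim W/S$.
\end{lemma}
\begin{proof}
Inside the fixed derivation for a $\cQ$-inference, a $\cP$-adversary is either caught or reaches one of its premises. He thus defines a $\cQ$-adversary who escapes whenever he does. For the second claim, intersect the subspaces along the fixed derivation and add up the defects.
\end{proof}

\subsection{Linear Algebra}

The quantity $\partial(X,Y)=\dim(X+Y)-\dim Y$ is nondecreasing in $X$ and nonincreasing in $Y$. It satisfies the triangle inequality and $\partial(X+X',Y+Y')\le\partial(X,Y)+\partial(X',Y')$. It is submodular in $X$:
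\[\partial(X+X',Y)+\partial(X\cap X',Y)\le\partial(X,Y)+\partial(X',Y).\]
If $T\colon Z\to X$ is linear, then $\{z:Tz\in Y\}$ has codimension $\partial(TZ,Y)\le\partial(X,Y)$ in $Z$. We use this last fact without comment.

\subsection{Known Lower Bounds as Valuations}\label{sec:examples}

\paragraph{Union bounds.} Suppose each restriction $\rho$ in a finite multiset determines a set $T_\rho$ of accepted lines, with $\bot\notin T_\rho$. Over any field, let $W$ have one basis vector for each $\rho$, and let $U(C)$ be spanned by those with $C\in T_\rho$. The defect of an inference, divided by $\dim W$, is the probability that $T_\rho$ accepts its premises and rejects its conclusion. So a union bound over inferences is a valuation.

\paragraph{Common multipliers.} We use Pang's form \cite[Sections 4 and 5]{Pan26} of Braun's argument. Let $\mathcal C$ be the space of polynomials over $\F_q$ that have a polynomial calculus derivation of degree $D$ from $F$. Let $W$ be the polynomials of degree at most $\lfloor D/4\rfloor$, modulo $\mathcal C$. Pang assigns to each line $C$ a low-degree approximator $p_C$, with $p_\bot=1$, and a subspace $Z_C\subseteq W$ of small codimension. Both depend only on $C$.

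He shows that if $f\in Z_C$ for all lines $C$ of an inference, and $fp_C\in\mathcal C$ for its premises, then the same holds for its conclusion. Hence $U(C)=\{f:fp_C\in\mathcal C\}$ is a valuation. For $\RX$ and constant-width CNFs that require degree $\Omega(n)$, it has $S=2^{\Omega(n)}$. So the condition on the characteristic in Theorem~\ref{thm:val} cannot be dropped.

\section{Short Pseudo-Proofs}\label{sec:pseudo}

We describe purported refutations as strategies of a prover, whose nodes record what the adversary currently claims. The line at a node is the negation of that claim. It suffices to consider deterministic adversaries.

\subsection{Cutting Planes}\label{sec:cp}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}, part 1]
Let $k=\lceil8n^2(n+\ln(2/\eps))\rceil$. Choose $z_1,\dots,z_k$ independently and uniformly among the $2n$ literals, and put $L_j=z_1+\dots+z_j$. A \emph{state} $(j,v,\rho)$, with $0\le v\le j\le k$, is the claim that $L_j\ge v$ and that all literals in the set $\rho$ are true. Its line is
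\[L_j-(k+1)\sum_{z\in\rho}(1-z)\le v-1 .\]
The line of $(0,0,\emptyset)$ is $\bot$.

\medskip\noindent\textbf{The construction.} Round $j+1$ starts at a state $(j,v,\emptyset)$ and makes the following \emph{pass}. First ask for $x_1,\dots,x_n$, one at a time, forgetting each answer. Then, for each clause, ask for its variables in order until one of its literals is true, and forget these answers. If all its literals are false, derive the state from the clause.

The pass is cut short as soon as $z_{j+1}\in\rho$, and the prover then moves to $(j+1,v+1,\emptyset)$. If the pass ends without this happening, she moves to $(j+1,v,\emptyset)$. A final state $(k,v,\emptyset)$ is derived from the axioms $0\le x_i\le1$ if $v>\max_xL_k(x)$, and is a bug otherwise. A node is determined by $j$, $v$, the position in the pass and the last answer, so there are $O(k^2mn)$ nodes.

\medskip\noindent\textbf{Each step has a short derivation.} Forgetting, and both moves to the next round, add nonnegative multiples of the axioms $0\le x_i\le1$ to the premise. Deriving a state from a clause uses only that clause, $L_j\le k$, and these axioms.

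Asking for $x$ requires deriving $L\le u$ from $L-Bx\le u$ and $L-B(1-x)\le u$. Here $B=k+1$, $u\ge-1$, and $L\le k$ follows from the axioms. Suppose we have $L\le u+a$ with $a\ge1$. Add $B-1$ copies of it to each premise and divide by $B$. This gives $L-x\le u+a-1$ and $L-(1-x)\le u+a-1$. Adding these and dividing by $2$ gives $L\le u+a-1$. So $k+1$ iterations suffice. By Lemma~\ref{lem:transfer} we may treat the steps above as single inferences.

\medskip\noindent\textbf{The error.} Fix $z_1,\dots,z_j$, and consider how the adversary would play in round $j+1$ if the pass were never cut short. This run does not depend on $z_{j+1}$. If he is not caught in it, he affirms at least one literal of each variable and at least one literal of each clause. Since $F$ is unsatisfiable, he affirms at least $n+1$ distinct literals.

The real run agrees with this run until $z_{j+1}$ is affirmed. So with conditional probability at least $\frac12+\frac1{2n}$, he is caught or $v$ increases. Put $v^*=\frac k2+\frac k{4n}$. By Hoeffding's inequality, he reaches a final state with $v<v^*$ with probability at most $\exp(-k/8n^2)$.

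For each fixed $x\in\{0,1\}^n$, the value $L_k(x)$ is a sum of $k$ fair coins. So $\max_xL_k(x)\ge v^*$ with probability at most $2^n\exp(-k/8n^2)$. He escapes only if one of these two events occurs, which has probability at most $(2^n+1)\exp(-k/8n^2)\le\eps$.
\end{proof}

\subsection{Resolution over Parities}

\begin{lemma}\label{lem:list}
Let $0<\delta<1$. There are a distribution $\mu$ on linear forms over $\F_2$ and a family $\cX$ of $(n/\delta)^{O(\log n)}$ spaces of forms, each of dimension $O(\log n\log(n/\delta))$, with the following property. For every set $J$ of forms with $\mu(J)\ge\delta$ there are $X_0,X_1,\dots,X_n\in\cX$ such that
\[x_i\in X_0+\spn(J\cap X_i)\qquad\text{for all }i .\]
\end{lemma}
\begin{proof}
Let $k=\lceil\log n\rceil$, and let $\LL$ be the smallest field of characteristic $2$ with $N:=|\LL|-1>12nk/\delta$. Fix distinct points $a_1,\dots,a_n\in\{0,1\}^k$. For $x\in\F_2^n$, let $\hat x$ be the multilinear polynomial on $\LL^k$ that equals $x_i$ at $a_i$ and $0$ at the other Boolean points.

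Let $\mu$ be the distribution of the form $\ell_{u,a}(x)=\Tr(u\,\hat x(a))$ for uniform $u\in\LL$ and $a\in\LL^k$. For each curve $\gamma\colon\LL\to\LL^k$ of degree at most $2$, put the space $X(\gamma)=\spn\{\ell_{u,\gamma(t)}:u,t\in\LL\}$ into $\cX$. Its dimension is at most $(2k+1)\log|\LL|$. A point $a$ is also a constant curve, with space $X(a)$.

Fix $i$ and choose $\gamma$ uniformly subject to $\gamma(0)=a_i$. The points $\gamma(t)$ for $t\ne0$ are uniform and pairwise independent. Let $J_\gamma=\{(u,t)\in\LL\times\LL^*:\ell_{u,\gamma(t)}\in J\}$. By Chebyshev's inequality, $J_\gamma$ has density at least $\delta/2$, except with probability $4/(\delta N)$. Assume that it does.

Let $\mathcal N$ be the $\F_2$-space of polynomials $Q\in\LL[t]$ of degree at most $2k$ such that $\Tr(uQ(t))=0$ for all $(u,t)\in J_\gamma$. The average of $(-1)^{\Tr(uQ(t))}$ over $Q\in\mathcal N$ is always $0$ or $1$, and it is $1$ on $J_\gamma$. Averaging over $(u,t)$ as well gives
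\[\frac\delta2\le\Pr_{Q\in\mathcal N,\ t\ne0}[Q(t)=0]\le\frac1{|\mathcal N|}+\frac{2k}N .\]
So $|\mathcal N|\le4/\delta$, and at most $8k/\delta$ values of $t$ are roots of a nonzero member of $\mathcal N$.

Take any other $t\neq0$, and put $a=\gamma(t)$. Suppose all forms in $X(a)$ and in $J\cap X(\gamma)$ vanish at $x$. Then $\hat x\circ\gamma$ lies in $\mathcal N$ and has the root $t$. So it is zero, and $x_i=0$. Thus $x_i\in X(a)+\spn(J\cap X(\gamma))$.

For random $\gamma$ and $t\ne0$, this conclusion fails with probability at most $(4+8k)/(\delta N)<1/n$, and $a$ is uniform. Hence one point $a$ works for all $i$, and we take $X_0=X(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}, part 2]
Let $k=n+\lceil\log(2/\eps)\rceil$, and apply Lemma~\ref{lem:list} with $\delta=\eps/2k$. The claim at a node is now ``$x\in A$'' for a flat $A$. Asking for a form is a splitting and forgetting is a weakening. Nodes with an empty flat are axioms.

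\medskip\noindent\textbf{The pass.} From a flat $A$, do the following for each $X_0\in\cX$ in turn. Ask for a basis of $X_0$ and keep the answers. For each clause, ask for its variables in order until one of its literals is true. After each of these answers, for each $X\in\cX$, ask for a basis of $X$ and forget it. If all literals are false, weaken from the clause; otherwise forget the clause's variables. After the last clause, forget $X_0$. The pass ends at a node with flat $A$, and it has $m(n/\eps)^{O(\log n)}$ nodes.

A run \emph{affirms} $\ell=b$ if it visits a flat contained in $\{\ell=b\}$. Consider a run that reaches the end, and let $J$ be the set of forms for which it affirms at most one value. We claim that $\mu(J)<\delta$.

Otherwise take $X_0,\dots,X_n$ from the lemma, and look at the phase that keeps $X_0$. Each answer for $x_i$ in this phase is still held when the basis of $X_i$ has been answered, and the flat at that moment is nonempty. So the answer is determined by the values kept for $X_0$ and the unique affirmed values of the forms in $J\cap X_i$. Thus each variable gets only one answer in this phase. These answers satisfy every clause, a contradiction.

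\medskip\noindent\textbf{The construction.} Choose $\ell_1,\dots,\ell_k$ from $\mu$ and bits $b_1,\dots,b_k$ uniformly, all independently. Put $A_0=\Omega$ and $A_j=A_{j-1}[\ell_j=b_j]$. Round $j$ is the pass from $A_{j-1}$, with one change. Every node whose flat is nonempty and lies in $A_j$ is instead derived by weakening from $A_j$, where round $j+1$ starts. The remaining ends of passes are bugs, and so is $A_k$, whenever their flats are nonempty.

Given the earlier rounds, the run on the unchanged pass does not depend on $(\ell_j,b_j)$. The adversary escapes in round $j$ only if that run reaches the end without affirming $\ell_j=b_j$. By the claim, this has probability less than $\delta$. Each point lies in $A_k$ with probability $2^{-k}$. So he escapes with probability at most $k\delta+2^{n-k}\le\eps$.
\end{proof}

\section{Almost Commuting Idempotents}\label{sec:stab}

In this section we prove Theorem~\ref{thm:stab}. Throughout, $T$ is one of the operators $P_z$. Put $\partial_T(X,X')=\partial(TX,X')$, the codimension of $\{v\in X:Tv\in X'\}$ in $X$.

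For $g\colon\{0,1\}^k\to\{0,1\}$ with $k\le n$ we define a subspace $V_g$. If $k=0$, then $V_g=V$ when $g=1$ and $V_g=0$ when $g=0$. Otherwise let $g_b$ be the restriction of $g$ to $x_k=b$, and put
\[V_g=(V_{g_0}\cap\ker P_k)\oplus P_kV_{g_1}.\]
For a fixed $g$ the errors may double with each variable. For a random $g$ they only add up.

\begin{lemma}\label{lem:step}
Let $(g,h)$ be a random pair of functions of $k\ge1$ variables such that $(g_0,h_0)$ and $(g_1,h_1)$ have the same distribution. Then $\E\partial_T(V_g,V_h)\le\E\partial_T(V_{g_0},V_{h_0})+r$.
\end{lemma}
\begin{proof}
Write $P=P_k$. For subspaces $X,X'$ let $N=\{v\in X:Tv\in X',\ TPv=PTv\}$. Its codimension in $X$ is at most $\partial_T(X,X')+r$. The operator $T$ maps $N\cap\ker P$ into $X'\cap\ker P$, and it maps $PN$ into $PX'$. By rank--nullity, the codimensions of $N\cap\ker P$ in $X\cap\ker P$ and of $PN$ in $PX$ add up to that of $N$ in $X$. Therefore
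\[\partial_T(X\cap\ker P,\,X'\cap\ker P)+\partial_T(PX,\,PX')\le\partial_T(X,X')+r .\]
Now $\partial_T(V_g,V_h)$ is at most the first term evaluated at $(V_{g_0},V_{h_0})$ plus the second evaluated at $(V_{g_1},V_{h_1})$. Take expectations.
\end{proof}

\begin{lemma}\label{lem:random}
Let $g$ be a uniformly random function of $k$ variables.
\begin{enumerate}
\item[(a)] $\E\partial_T(V_g,V_g)\le kr$.
\item[(b)] $\E\dim V_g=\frac12\dim V$ and $\E\dim(V_g\cap V_{1-g})\le k^2r$.
\item[(c)] Let $z$ be a literal of $x_i$, where $i\le k$. Let $h$ agree with $g$ where $z$ is true, and be uniform and independent elsewhere. Then $\E\partial_{P_z}(V_g,V_h)\le kr$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. Part (a) follows from Lemma~\ref{lem:step}. In (c), the case $k=i$ holds because the definition gives $P_zV_g=P_zV_h\subseteq V_h$. For $k>i$, apply Lemma~\ref{lem:step}.

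For (b), write $P=P_k$. The first claim follows from $\dim(X\cap\ker P)+\dim PX=\dim X$. For the second, $V_g\cap V_{1-g}$ is the direct sum of $V_{g_0}\cap V_{1-g_0}\cap\ker P$ and $PV_{g_1}\cap PV_{1-g_1}$. For any $X,X'$ we have
\[\dim(PX\cap PX')\le\dim(X\cap X'\cap\im P)+\partial_P(X,X)+\partial_P(X',X').\]
Since $g_0$ and $g_1$ have the same distribution, (a) shows that the expectation grows by at most $2(k-1)r$ from $k-1$ to $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $g$ be uniform on $n$ variables and fix a clause $z_1\vee\dots\vee z_w$. Obtain $g'$ from $g$ by resampling its values at the points that falsify the clause. We claim that
\begin{equation}\label{eq:resample}
\E\partial(V_g,V_{g'})\le(3n^2+1)r .
\end{equation}
For each $j$, the functions $g$ and $g'$ agree where $z_j$ is true. Let $h$ agree with them there and be uniform and independent elsewhere. Lemma~\ref{lem:random}(c) applies to $(g,h)$ and to $(h,g')$. Since $P_{z_j}$ is idempotent, $\E\partial_{P_{z_j}}(V_g,V_{g'})\le2nr$.

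For $v\in V_g$ put $v_w=v$ and $v_{j-1}=P_{\neg z_j}v_j$, so that $v=v_0+\sum_jP_{z_j}v_j$. For $j=w,\dots,1$ in turn, impose the conditions $P_{z_j}v_j\in V_{g'}$ and $v_{j-1}\in V_g$. By the bound just shown and Lemma~\ref{lem:random}(a), each $j$ costs expected codimension at most $3nr$. Then impose $v_0=0$, which costs at most $r$. The remaining vectors lie in $V_{g'}$, which proves \eqref{eq:resample}.

Now resample for all $m$ clauses in succession. Every point falsifies some clause, so the final function is independent of $g$. By the triangle inequality, independent uniform functions $g,g'$ satisfy $\E\partial(V_g,V_{g'})\le m(3n^2+1)r$. Apply this to $(g,g')$ and to $(g',1-g)$. With Lemma~\ref{lem:random}(b),
\[\tfrac12\dim V-n^2r\le\E\partial(V_g,V_{1-g})\le2m(3n^2+1)r .\]
Hence $\dim V\le18mn^2r$.
\end{proof}

\section{Limits of Dimension Counting}\label{sec:dim}

Fix a prime $q$, a field $K$ of characteristic different from $q$, and an unsatisfiable $F$. Extending scalars changes no dimension, so we assume that $K$ contains a primitive $q$-th root of unity $\omega$. Implicit constants depend only on $q$. The letters $\ell,t$ denote linear forms on $\Omega=\F_q^n$; inside expectations they are uniform and independent. The letters $b,\gamma$ range over $\F_q$. We write $U[\ell=b]$ for $U(\{\ell=b\})$.

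\begin{definition}
A \emph{model} with error $e>0$ is a finite-dimensional $K$-space $W$ with a subspace $U(A)$ for each flat $A$, such that:
\begin{enumerate}
\item[(M1)] $U(\Omega)=0$;
\item[(M2)] $\codim U(A)\le e$ whenever $A$ is contained in an axiom of $\Aff_q$;
\item[(M3)] $\partial(U(A),U(B))\le e$ whenever $B\subseteq A$;
\item[(M4)] $\partial\big(\bigcap_bU(A[\ell=b]),\,U(A)\big)\le e$ for all $A$ and $\ell$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:model}
Every model with error $e$ has $\dim W\le(2mn)^{O(1)}e$.
\end{theorem}

By Lemma~\ref{lem:transfer}, an $S$-valuation gives a model with error $2\tau\dim W/S$. So Theorem~\ref{thm:model} implies Theorem~\ref{thm:val}.

\subsection{Relations Between Translates}

Fix $M$ and $e$. From now on, ``model'' means a model with error $e$ and dimension at most $M$. By (M1) and (M4),
\begin{equation}\label{eq:inj}
\dim\textstyle\bigcap_bU[\ell=b]\le e .
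\end{equation}

Two operations preserve models. The \emph{restriction} to a subspace $Z\subseteq W$ has the spaces $U(A)\cap Z$. For the \emph{localization} at a flat $B$, choose a complement $W^B$ of $U(B)$ and put $U^B(A)=U(A\cap B)\cap W^B$. Let $\pi_B\colon W\to W^B$ be the projection with kernel $U(B)$. Then
\begin{equation}\label{eq:loc}
\partial\big(\pi_BU(A),\,U^B(A)\big)\le2e .
\end{equation}
Indeed, by (M3), for $w\in U(A)$ both $w$ and $w-\pi_Bw$ lie in $U(A\cap B)$, outside codimension $2e$.

For $0\le s<q$, consider polynomials in a variable $\xi$ with coefficients in $W$, and define
\[R^s_\ell=\{p\in W[\xi]:\deg p\le s,\ p(\omega^b)\in U[\ell=b]\text{ for all }b\},\qquad D^s_\ell=\{p(0):p\in R^s_\ell\}.\]
Informally, $D^s_\ell$ is $W\cap(\chi W+\dots+\chi^sW)$ for the character $\chi=\omega^\ell$. The spaces $D^s_\ell$ increase with $s$. The map $p\mapsto p(0)$ on $R^s_\ell$ has kernel $\xi R^{s-1}_\ell$, so $\dim R^s_\ell\le(s+1)\dim D^s_\ell$.

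For $Z\subseteq W$ put $\kappa_s(Z)=\E_\ell\partial(Z,D^s_\ell)$. For $\Lambda\ge1$ define
\[d_s=\max\ \E_\ell\dim D^s_\ell,\qquad\psi_s(\Lambda)=\max\ \big(\dim Z-\Lambda\kappa_s(Z)\big).\]
The maxima are over all models, and in the second case also over all $Z\subseteq W$. They are attained, since only finitely many values occur. The function $\psi_s$ is nonnegative and nonincreasing. Taking $Z=W$ gives
\begin{equation}\label{eq:start}
d_s\le\theta M+\psi_s(1+\theta)\qquad\text{for all }\theta>0 .
\end{equation}

\begin{lemma}[Descent]\label{lem:descent}
Every model has $\dim W\le2(n+1)d_{q-1}+e$.
\end{lemma}
\begin{proof}
We have $U[\ell=b]\subseteq D^{q-1}_\ell$. To see this, multiply a vector of $U[\ell=b]$ by $\prod_{b'\ne b}(1-\omega^{-b'}\xi)$.

Say that a model is \emph{supported} on $B$ if $U(A)$ depends only on $A\cap B$. Suppose $B\ne\emptyset$. For random $\ell$ and $b$, the flat $H=\{\ell=b\}$ contains $B$ with probability at most $1/2$. So some $H\not\supseteq B$ has $\dim U(H)\le2d_{q-1}$. Localizing at $H$ loses at most $2d_{q-1}$ dimensions and gives a model supported on the smaller flat $B\cap H$.

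Start with $B=\Omega$. After at most $n+1$ steps the support is empty. Then $U(\emptyset)=U(\Omega)=0$, so the dimension is at most $e$ by (M2).
\end{proof}

In the next two lemmas, once $t$ is fixed, a superscript $\gamma$ refers to the localization at $\{t=\gamma\}$, and $\pi_\gamma$ is its projection. On that flat, $\ell+t=b+\gamma$ is equivalent to $\ell=b$. So \eqref{eq:loc} gives the following \emph{transfer property}. Outside codimension $O(e)$, the maps
\begin{equation}\label{eq:transfer}
p(\xi)\mapsto\pi_\gamma p(\xi)\ \text{ on }R^s_\ell\qquad\text{and}\qquad p(\xi)\mapsto\pi_\gamma p(\omega^\gamma\xi)\ \text{ on }R^s_{\ell+t}
\end{equation}
take values in $R^{s,\gamma}_\ell$ for all $\gamma$. Both maps send the constant term $p(0)$ to $\pi_\gamma p(0)$.

\begin{lemma}[Amplification]\label{lem:amp}
For $1\le s<q$, $\Lambda\ge1$ and $\Lambda'=\Lambda(\Lambda+1)/2$,
\[\psi_s(\Lambda)\le q\,\psi_s(\Lambda')+O(\Lambda'e).\]
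\end{lemma}
\begin{proof}
We omit the index $s$. Take a model and a subspace $Y$ that attain $\psi(\Lambda)$, and put $\kappa=\kappa(Y)$.

For a form $\ell'$, compare $Y$ with $Y'=Y\cap D_{\ell'}$. Maximality gives $\kappa(Y)-\kappa(Y')\le\partial(Y,D_{\ell'})/\Lambda$. Also
\[\partial(Y,D_\ell)-\partial(Y',D_\ell)=\partial(Y,Y'+D_\ell)\ge\partial(Y,D_{\ell'}+D_\ell).\]
The forms $\ell$ and $\ell'=\ell+t$ are independent and uniform, so averaging gives
\begin{equation}\label{eq:two}
\E_{\ell,t}\partial(Y,D_\ell+D_{\ell+t})\le\kappa/\Lambda .
\end{equation}

Fix $t$, and let $Z\subseteq\bigoplus_\gamma W^\gamma$ be the image of $Y\oplus Y$ under
\[(y,y')\mapsto\big(\pi_\gamma(y+\omega^\gamma y')\big)_\gamma .\]
If $(y,y')$ is in the kernel, then $y+\xi y'\in R^1_t$, so $y\in Y\cap D_t$. By \eqref{eq:inj}, the kernel has dimension at most $\dim(Y\cap D_t)+e$. Hence
\[\dim Z\ge\dim Y+\partial(Y,D_t)-e .\]
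By \eqref{eq:transfer}, the vectors $y\in Y$ with $\pi_\gamma y\in D^\gamma_\ell$ for all $\gamma$ have codimension at most $\partial(Y,D_\ell+D_{\ell+t})+O(e)$ in $Y$. Hence, for every $\ell$,
\[\partial\Big(Z,\bigoplus_\gamma D^\gamma_\ell\Big)\le2\,\partial(Y,D_\ell+D_{\ell+t})+O(e).\]

Order the summands. Let $Z^\gamma$ be the projection to $W^\gamma$ of those elements of $Z$ whose earlier coordinates vanish. Then $\sum_\gamma\dim Z^\gamma=\dim Z$. Applying the same construction to $Z\cap\bigoplus_\gamma D^\gamma_\ell$ shows that $\sum_\gamma\partial(Z^\gamma,D^\gamma_\ell)\le\partial(Z,\bigoplus_\gamma D^\gamma_\ell)$. The spaces $Z^\gamma$ do not depend on $\ell$. Using \eqref{eq:two},
\[q\,\psi(\Lambda')\ge\E_t\sum_\gamma\big(\dim Z^\gamma-\Lambda'\kappa^\gamma(Z^\gamma)\big)\ge\dim Y+\kappa-\frac{2\Lambda'}\Lambda\kappa-O(\Lambda'e).\]
The right side is $\dim Y-\Lambda\kappa-O(\Lambda'e)=\psi(\Lambda)-O(\Lambda'e)$.
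\end{proof}

The next lemma is not needed for $q=2$.

\begin{lemma}[Shortening relations]\label{lem:elim}
For $2\le s<q$ we have $\psi_s(4)=O(d_{s-1}+e)$.
\end{lemma}
\begin{proof}
Let $Y$ attain $\psi_s(4)$. Then $\kappa_s(Y)\le\frac14\dim Y$ and $\psi_s(4)\le\dim Y$. So $Y_1=Y\cap D^s_\ell\cap D^s_{\ell+t}$ has expected dimension at least $\frac12\dim Y$.

Fix $\ell$ and $t$. For $y\in Y_1$ choose $p_y=\sum_aw_a\xi^a\in R^s_\ell$ and $p'_y=\sum_aw'_a\xi^a\in R^s_{\ell+t}$, linearly in $y$, with $w_0=w'_0=y$. Define
\[h^\gamma_y(\xi)=\xi^{-1}\,\pi_\gamma\big(p_y(\xi)-p'_y(\omega^\gamma\xi)\big).\]
By \eqref{eq:transfer}, outside codimension $O(e)$ we have $h^\gamma_y\in R^{s-1,\gamma}_\ell$ for all $\gamma$. So all the $h^\gamma_y$ vanish on a subspace $Y_2\subseteq Y_1$ of codimension at most $s\sum_\gamma\dim D^{s-1,\gamma}_\ell+O(e)$.

Let $y\in Y_2$ and $1\le a\le s$. For all $\gamma$ we have $w_a-\omega^{a\gamma}w'_a\in U[t=\gamma]=U[at=a\gamma]$. Hence $w_a\in D^1_{at}$. By \eqref{eq:inj}, the map $y\mapsto(w_1,\dots,w_s)$ has a kernel of dimension at most $e$. So $\dim Y_2\le\sum_a\dim D^1_{at}+e$. Taking expectations,
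\[\tfrac12\dim Y\le sq\,d_{s-1}+s\,d_1+O(e),\]
and $d_1\le d_{s-1}$.
\end{proof}

\subsection{From Two-Term Relations to Matrices}

In this subsection $D_t=D^1_t$ and $\kappa=\kappa_1$. For each $t$, choose a linear operator $T_t$ on $W$ such that
\begin{equation}\label{eq:T}
w-\omega^bT_tw\in U[t=b]\qquad\text{for all }w\in D_t\text{ and all }b .
\end{equation}

\begin{lemma}\label{lem:ops}
If a model has $\E_t\codim D_t\le\eta$, then $\dim W=O(mn^3(\eta+e))$.
\end{lemma}
\begin{proof}
For an operator $T$ and a flat $A$, put $|T|_A=\partial(TW,U(A))$. This is subadditive in $T$, and $|TT'|_A\le|T|_A$. The model axioms give $|T|_\Omega=\rk T$, and $|T|_A\le e$ if $A$ lies in an axiom. They also give
\[|T|_B\le|T|_A+e\ \ \text{for }B\subseteq A,\qquad|T|_A\le\sum_b|T|_{A[\ell=b]}+e .\]
Write $T\equiv\alpha$ on $A$, for a scalar $\alpha$, if $|T-\alpha|_A=O(\eta+e)$. For a bounded number of operations, this relation is preserved by sums and by products, since $TT'-\alpha\alpha'=(T-\alpha)T'+\alpha(T'-\alpha')$. It passes to subflats, and it holds on $A$ if it holds on every $A[\ell=b]$.

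For each $i$ choose $t$ with $\codim D_t+\codim D_{x_i-t}\le2\eta$. By \eqref{eq:T}, $T_tT_{x_i-t}\equiv\omega^{-b}$ on each flat $\{x_i=b,\,t=\gamma\}$, and hence on $\{x_i=b\}$. Apply the polynomial of degree below $q$ that is $1$ at $\omega^{-1}$ and $0$ at the other powers of $\omega$. This gives an operator $P'_i$ with $P'_i\equiv1$ on $\{x_i=1\}$ and $P'_i\equiv0$ on $\{x_i=b\}$ for $b\ne1$.

Thus $P_i'^2-P'_i$ has rank $O(\eta+e)$. Its kernel is $\ker P'_i\oplus\ker(P'_i-1)$. Let $P_i$ agree with $P'_i$ on this kernel and vanish on a complement. Then $P_i$ is idempotent and satisfies the same relations $\equiv$ as $P'_i$. Splitting on $x_i$ and $x_j$ shows that $\rk(P_iP_j-P_jP_i)=O(\eta+e)$.

Finally take a clause $z_1\vee\dots\vee z_w$. Let $B_j$ be the flat that sets $z_1,\dots,z_j$ to false, and let $G_j=P_{\neg z_{j+1}}\cdots P_{\neg z_w}$. We have $|G_w|_{B_w}\le e$, since $B_w$ is an axiom. Split $B_{j-1}$ on the variable of $z_j$. On the part $B_j$ we have $P_{\neg z_j}\equiv1$. On the part where $z_j$ is true we have $P_{\neg z_j}\equiv0$. The other parts lie in axioms. Hence
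\[|G_{j-1}|_{B_{j-1}}\le|G_j|_{B_j}+O(\eta+e),\]
and so $\rk G_0=O(n(\eta+e))$. Apply Theorem~\ref{thm:stab}.
\end{proof}

\begin{lemma}\label{lem:base}
For $\Lambda\ge1$ we have $\psi_1(\Lambda)=O\big(mn^3(\Lambda^{-1/2}M+\Lambda^{3/2}e)\big)$.
\end{lemma}
\begin{proof}
Take a model that attains $\psi_1(\Lambda)$. For $\lambda\in[1,2]$ let $Z_\lambda$ maximize
\[\Phi_\lambda(Z)=\lambda\dim Z-\Lambda\kappa(Z),\]
and let $\phi(\lambda)$ be the maximum. Then $\dim Z_\lambda$ is nondecreasing in $\lambda$, so it is at least $\psi_1(\Lambda)$. Since $\phi(\lambda)\ge0$, we have $\kappa(Z_\lambda)\le2M/\Lambda$.

Let $N=\lceil\sqrt\Lambda\rceil$. By the pigeonhole principle there are $\lambda$ and $\lambda'=\lambda+1/N$ in $[1,2]$ with $\dim Z_{\lambda'}-\dim Z_\lambda\le M/N$. Put $Z=Z_\lambda$. We show that $Z$ is almost invariant.

Fix $t$ and put $Z'=T_t(Z\cap D_t)$. By \eqref{eq:inj} and \eqref{eq:T},
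\[\dim Z'\ge\dim Z-\partial(Z,D_t)-e .\]
Let $w\in D_t\cap D_{\ell+t}$. Outside codimension $O(e)$, both $w-\omega^\gamma T_tw$ and $w-\omega^{b+\gamma}T_{\ell+t}w$ lie in $U(\{\ell=b,\,t=\gamma\})$ for all $b,\gamma$, by (M3). Subtract them and apply (M4). Outside codimension $O(e)$, this gives $T_tw-\omega^bT_{\ell+t}w\in U[\ell=b]$ for all $b$, so $T_tw\in D_\ell$. Therefore $\partial(Z',D_\ell)\le\partial(Z,D_{\ell+t})+O(e)$, and $\kappa(Z')\le\kappa(Z)+O(e)$. Altogether,
\[\Phi_\lambda(Z')\ge\phi(\lambda)-E_t,\qquad\text{where }E_t=2\,\partial(Z,D_t)+O(\Lambda e).\]

The function $\Phi_\lambda$ is supermodular and $Z$ maximizes it, so $\Phi_\lambda(Z+Z')\ge\Phi_\lambda(Z')$. Hence
\[\phi(\lambda)-E_t+\frac{\dim(Z+Z')}N\le\Phi_{\lambda'}(Z+Z')\le\phi(\lambda')\le\phi(\lambda)+\frac{\dim Z_{\lambda'}}N .\]
It follows that $\partial(Z',Z)\le M/N+NE_t$.

Restrict the model to $Z$. Its space $D_t$ contains every $w\in Z\cap D_t$ with $T_tw\in Z$. So its codimension is at most $\partial(Z,D_t)+\partial(Z',Z)$, whose expectation is $O(\Lambda^{-1/2}M+\Lambda^{3/2}e)$. Lemma~\ref{lem:ops} now bounds $\dim Z$, which is at least $\psi_1(\Lambda)$.
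\end{proof}

\subsection{Putting the Lemmas Together}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $M=\dim W$ and $\eps=e/M$. We may assume that $M>0$ and $\eps\le2^{-8}$. Put $\alpha_s=(\psi_s(4)+e)/M$.

Let $L_0=4$ and $L_{j+1}=L_j^2/2$. Lemma~\ref{lem:amp} and the monotonicity of $\psi_1$ give
\[\psi_1(4)\le q^j\big(\psi_1(L_j)+O(L_j^2e)\big).\]
Take the largest $j$ with $L_j\le\eps^{-1/4}$. Then $L_j>\eps^{-1/8}$. Since $L_j$ is doubly exponential in $j$, we have $q^j=O(L_j^{1/4})$. By Lemma~\ref{lem:base},
\[\alpha_1=O\big(mn^3(L_j^{-1/4}+L_j^{9/4}\eps)\big)=O(mn^3\eps^{1/32}).\]

Each application of Lemma~\ref{lem:amp} multiplies $\Lambda-1$ by at least $3/2$. Put $k=\log_{3/2}q$, and for $0<\theta\le1$ iterate from $\Lambda=1+\theta$ until $\Lambda\ge4$. This gives $\psi_s(1+\theta)=O(\theta^{-k}\alpha_sM)$. Substituting in \eqref{eq:start}, with $\theta=\min\{1,\alpha_s^{1/(k+1)}\}$ and using $d_s\le M$, we get
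\[d_s/M=O\big(\alpha_s^{1/(k+1)}\big).\]
By Lemma~\ref{lem:elim}, $\alpha_{s+1}=O(\alpha_s^{1/(k+1)})$ for $1\le s<q-1$. Hence $d_{q-1}/M=O(\alpha_1^\beta)$ with $\beta=(k+1)^{-(q-1)}$. Lemma~\ref{lem:descent} now gives
\[1-\eps=O\big(n\,(mn^3\eps^{1/32})^\beta\big).\]
Therefore $1/\eps=O\big((mn^{3+1/\beta})^{32}\big)$.
\end{proof}

\section{Application to Refuter Problems}\label{sec:app}

Let $\cP$ be Cutting Planes or $\RX$. An input to $\textsc{Refuter}(\cP,F,s)$ is a list of $s$ nodes. Each node holds an inference and a pointer for each of its at most two premises. A node is \emph{faulty} if one of its pointers does not lead to an earlier node with the required conclusion. The last node, the \emph{root}, is also faulty if its conclusion is not $\bot$. The task is to find a faulty node. For Cutting Planes, any bound on the line size that admits the lines of the pseudo-proof below may be imposed.

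Following \cite{LLR}, a reduction to $\rw$ of block-depth $d$ consists of:
\begin{itemize}
\item a function $f\colon[N]\to[2N]$;
\item for each $y\in[2N]$, an instance $\sigma_y$ of the $\PLS$-complete problem \textsc{Iter}, and a map $g_y$ from its solutions to $[N]$;
\item a decoder that outputs a faulty node, given $y$ and a solution $a$ of $\sigma_y$ with $f(g_y(a))\ne y$.
\end{itemize}
Each value is computed by a decision tree that reads at most $d$ nodes. Here \textsc{Iter} asks for a solution $a$ such that $a=0=\sigma(0)$, or $\sigma(a)<a$, or $a<\sigma(a)=\sigma(\sigma(a))$. The reduction is \emph{single-node} if each value $f(u)$ reads one node.

\begin{theorem}\label{thm:refuter}
Suppose $F$ has a $\cP$-pseudo-proof of size $S$ and error $1/2$. If $s\ge CS(S+d)$ for a large absolute constant $C$, then $\textsc{Refuter}(\cP,F,s)$ has no single-node reduction of block-depth $d$ to $\rw$.
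\end{theorem}

By Theorem~\ref{thm:pseudo}, this applies to every unsatisfiable $F$. Soundness is not the obstacle: given a satisfying assignment, one finds a faulty node in $\PLS$ by following false lines.

Let $\nu$ be the distribution of a uniformly chosen inference from a random sample of the pseudo-proof. The depth of a derivation is the largest number of inferences on a path.

\begin{lemma}\label{lem:robust}
If a set $\cE$ of inferences has $\nu(\cE)<1/(2S)$, then $F$ has a refutation of depth at most $S$ that uses no inference from $\cE$.
\end{lemma}
\begin{proof}
Suppose not. Consider the adversary who, after $j$ moves, tries to stand at a line that has no derivation of depth at most $S-j$ avoiding $\cE$. An inference outside $\cE$ that derives such a line is not an axiom, and one of its premises lets him continue. So he escapes whenever the sample avoids $\cE$. This has probability at least $1-S\nu(\cE)>1/2$, a contradiction.
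\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refuter}]
Suppose there is such a reduction. Put $w=4d+4$ and $L=40(w+S)$. Below the root, mark layers $0,\dots,S$ of $L$ nodes each, in increasing order. A content for node $i$ is \emph{$y$-bad} if it makes $f(u)=y$ for some $u$ that reads node $i$. In any input, the number of nodes with $y$-bad content is at most $1/2$ on average over $y$.

\medskip\noindent\textbf{Choosing $y$.} Let $\Pi_j$ be the input whose root derives $\bot$ from $\bot$ and points to node $j$ of layer $S$. All its other nodes are \emph{blank}, meaning that they hold one fixed axiom. For at least a quarter of all $y$, at least a third of the inputs $\Pi_j$ have no $y$-bad content.

Consider also a random input in which each node of layers $1,\dots,S$ holds an inference drawn from $\nu$, with uniform pointers into the layer below. Among the values of $y$ just found, fix one for which this input has at most $2$ bad contents in expectation. Blank contents outside the root are not bad for this $y$.

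For an inference $I$, let $\beta(I)$ be the sum, over the nodes of layers $1,\dots,S$, of the probability that $I$ with uniform pointers is bad there. Then $\E_\nu\beta\le2$, so Lemma~\ref{lem:robust} applies to $\cE=\{I:\beta(I)>4S\}$.

For each line $A$ derivable without $\cE$, let $h(A)$ be the least depth of such a derivation and $I_A$ its last inference. Thus $h(\bot)\le S$. A node \emph{suits} $A$ if $I_A$ with uniform pointers is bad there with probability at most $1/2$. At most $8S$ nodes of layers $1,\dots,S$ fail to suit $A$.

\medskip\noindent\textbf{Answering queries.} We answer queries to an algorithm that remembers at most $w$ nodes and may forget any of them. We keep the following invariant. No remembered content is bad, and remembered pointers have distinct targets. A pointer for a premise $A$ leads to an earlier node that suits $A$, lies in a layer numbered at least $h(A)$, and holds $I_A$ if it is remembered.

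At most $3w$ nodes are \emph{in use}, that is, remembered or pointed to. A query to a node that is not remembered is answered as follows.
\begin{itemize}
\item For the root, choose $j$ so that $\Pi_j$ has no bad content, and node $j$ suits $\bot$ and is not in use. This is possible because $3w+8S<L/3$.
\item For the target of a pointer for $A$, answer $I_A$. Choose its pointers in the layer below so that the content is not bad, and so that their targets are distinct, suitable and not in use. At least half of all choices are not bad. The other conditions exclude a fraction of at most $(6w+16S+1)/L<1/2$.
\item Any other node is blank.
\end{itemize}

Now evaluate $\sigma_y$ along the path from $0$, remembering the nodes read in the last two evaluations. The path is increasing until it reaches a solution $a$. Compute $g_y(a)$ and $f(g_y(a))$. The latter differs from $y$, because no content is bad. Run the decoder, and read the node it outputs and the targets of that node's pointers.

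At most $w$ nodes are now remembered. By the invariant, the output node is not faulty. So the reduction fails on every input that agrees with the remembered nodes.
\end{proof}

\end{document}
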